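# ACTIVATED RANDOM WALK ON ARBITRARY GRAPHS

Claude

*Autonomous unpublished manuscript*

### A necessary and sufficient condition for fixation

**Abstract.** On vertex-transitive graphs, activated random walk with sleep rate $\lambda$ is known to fixate at every density below $\lambda/(1+\lambda)$. We determine what remains of this result when nothing is assumed about the graph. Apart from one trivial case, an i.i.d. initial configuration fixates on every infinite, connected, locally finite graph if and only if its mean is less than $\lambda/(1+\lambda)$ and its third moment is finite. The mean number of crossings of an edge is then bounded by a constant which does not depend on the graph. In particular, the model with Poisson initial data has a phase transition on every infinite graph of bounded degree. The proof rests on a comparison with the divisible sandpile, valid for all graphs and all initial configurations.

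**Contents**

1. Introduction
2. Fixation on arbitrary graphs
3. From activated random walk to parking
4. A local time inequality and a maximal inequality
5. Some analysis of the parking process
6. Proof of the results of section 2

References

## 1. Introduction

Activated random walk on a lattice comes to rest when its density is low enough. The known proofs use the symmetry of the underlying graph. In this paper we characterize the initial distributions for which the system comes to rest whatever the graph.

We first recall the model. Particles sit on the vertices of a graph and are either active or asleep. An active particle jumps at rate $1$ to a uniformly chosen neighbor. When it is alone on its vertex, it falls asleep at rate $\lambda\in(0,\infty]$, and it is woken by the next particle to arrive. All particles are active initially. The case $\lambda=\infty$ is internal diffusion limited aggregation with many sources. Throughout,
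$$p=\frac{\lambda}{1+\lambda},$$
with $p=1$ if $\lambda=\infty$. Rolla (2020) surveys the subject and its role in the study of self-organized criticality.

Rolla and Sidoravicius (2012) proved fixation on $\mathbb Z$ at all densities below $p$. Sidoravicius and Teixeira (2017) obtained fixation at low density on $\mathbb Z^d$. The bound $p$ was extended to amenable transitive graphs by Stauffer and Taggi (2018), and nonamenable transitive graphs were treated by Taggi (2019). Junge, Kaufman and Meisel (2025) refined the bound on transitive graphs and showed that the critical density of $\mathbb Z^d$ tends to $p$ as $d$ grows. Moreover, on $\mathbb Z^d$ the critical density is the same for all ergodic initial distributions (Rolla, Sidoravicius and Zindy, 2019), so that tails play no role there.

Much less is known without symmetry. Shellef (2010) proved that on any graph of bounded degree the system stays active at densities above $1$. The other half of the phase transition, fixation at low density for every $\lambda$, has to our knowledge remained open on such graphs. The difficulty is that the mean number of particles at a vertex is no longer conserved, so that the geometry may concentrate particles in some regions.

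Two recent papers are closest to ours. Bou-Rabee, Peres and Sava-Huss (2026) study the divisible sandpile, a model with continuous mass and deterministic dynamics. They prove that it stabilizes on graphs of bounded degree when the masses have mean less than $1$ and a finite moment of some order greater than $3$. They also show, using trees of pipes, that no order less than $3$ suffices. Bou-Rabee and Panagiotis (2026) analyze the parking process on $\mathbb Z^d$ under an exponential moment condition. We borrow techniques from both papers and say so where they are used.

Our result concerns the particle system at every sleep rate, needs no bound on the degrees, and identifies both the density and the moment condition exactly.

## 2. Fixation on arbitrary graphs

This section contains our results. The first subsection gives the characterization. The second deals with arbitrary initial configurations and the third with graphs of bounded degree. We then give some examples.

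**2.1. Independent initial configurations.** By a graph we mean an infinite, connected, locally finite graph, with vertex set $V$. Let $\eta(x)$ be the initial number of particles at $x$. For a finite set $\Lambda\subset V$, run the system in $\Lambda$, deleting the particles which leave it, and let $J_\Lambda(x)$ be the total number of jumps made from $x$. In the usual coupling, recalled in section 3.2, $J_\Lambda$ increases with $\Lambda$. Its limit $J$ is the odometer, and the system *fixates* if $J$ is finite everywhere. On $\mathbb Z^d$ this is the standard equivalent form of local fixation (see Rolla, 2020). On a general graph we take it as the definition.

The letter $C$ denotes absolute constants, which may change from line to line.

**Theorem 2.1.1.** *Let $\lambda\in(0,\infty]$, and let the $\eta(x)$ be independent copies of a nonnegative integer valued random variable $\sigma$ with mean $\mu\in[0,\infty]$. Exclude the case where $\lambda=\infty$ and $\sigma=1$ almost surely.*

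*(i) If $\mu<p$ and $E\sigma^3<\infty$, then the system fixates almost surely on every graph. Moreover, at every vertex of every graph,*
$$\frac{EJ(x)}{\deg x}\le C\,\frac{1+E\sigma^3}{(p-\mu)^3}. \tag{2.1.1}$$

*(ii) If $\mu\ge p$ or $E\sigma^3=\infty$, then there is a locally finite tree on which $J$ is almost surely infinite at every vertex.*

In the excluded case no particle ever moves. The power of $p-\mu$ in (2.1.1) cannot be improved. Indeed, on $\mathbb Z$ with $\lambda=\infty$ and Poisson initial data, $EJ(0)$ is of order $(1-\mu)^{-3}$ as $\mu$ increases to $1$ (Bou-Rabee and Panagiotis, 2026).

**2.2. Removing the independence.** Write
$$\Delta f(x)=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr).$$
The existence of a nonnegative function $w$ with $\eta+\Delta w\le a$ means that the divisible sandpile of Levine and Peres (2009), with capacity $a$ at each vertex, stabilizes $\eta$. The next result turns this deterministic property into fixation.

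**Theorem 2.2.1.** *Let $\eta$ be any deterministic configuration on any graph, and let $0<a<p$. If $w:V\to[0,\infty)$ satisfies $\eta+\Delta w\le a$, then for every $x$,*
$$\frac{EJ(x)}{\deg x}\le w(x)+\frac{C}{(p-a)^3}.$$

**2.3. Graphs of bounded degree.** The trees used for Theorem 2.1.1.ii have unbounded degrees. The exponent $3$, however, is not due to large degrees.

**Theorem 2.3.1.** *For every $0<q<3$ there is a tree of bounded degree with the following property. For every $\lambda\in(0,\infty]$ and every i.i.d. initial configuration with $E\sigma^q=\infty$, the odometer is almost surely infinite at every vertex.*

On such a tree, at each density in $(0,p)$, some i.i.d. configurations fixate and others do not. Thus the universality theorem of Rolla, Sidoravicius and Zindy (2019) does not extend to graphs of bounded degree.

**2.4. Examples.** Take Poisson initial data, and let $\mu_c$ be the supremum of the densities at which the system fixates almost surely. Theorem 2.1.1 shows that the minimum of $\mu_c$ over all graphs is exactly $p$. Combined with Shellef's theorem, it gives
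$$\frac{\lambda}{1+\lambda}\le\mu_c\le 1$$
on every graph of bounded degree. In particular, $\mu_c=1$ on all these graphs when $\lambda=\infty$.

Next, consider an infinite random rooted graph which is stationary, meaning that its law is unchanged when the root makes one step of simple random walk. On such a graph the divisible sandpile stabilizes when the masses are nonnegative, i.i.d., independent of the graph, and of mean less than $1$ (Bou-Rabee, Peres and Sava-Huss, 2026, section 2). Apply this to $\eta/a$ with $\mu<a<p$. Theorem 2.2.1 then yields fixation for $\mu<p$ with no further moment assumption.

**2.5. Concluding remarks.** Our results concern the worst graph, and do not improve the known bounds on $\mu_c$ for transitive graphs. We also do not claim that a finite third moment is necessary within the class of graphs of bounded degree. For that class we prove that it is sufficient and that no moment of lower order is.

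## 3. From activated random walk to parking

After explaining where the third moment comes from, we reduce the upper bounds to two separate problems. One concerns the divisible sandpile, and the other a parking process with Poisson data.

**Notation.** In sections 3 to 5, $\Lambda$ is a finite subset of $V$. We write $X$ for the continuous time random walk which crosses each edge at rate $1$, stopped at its exit time $\zeta$ from $\Lambda$, and $E_x$ for expectation when $X_0=x$. The local time is
$$L_t(y)=\int_0^{t\wedge\zeta}\mathbf 1\{X_s=y\}\,ds.$$
For $A\subset\Lambda$, let $\tau_A$ be the exit time from $A$ and $g_A(x,y)=E_xL_{\tau_A}(y)$. The generator of $X$ is $\Delta$, so $g_A$ is symmetric. Finally, $\delta_y$ is the indicator function of the vertex $y$.

**3.1. The single large pile heuristic.** Nothing in this subsection is used in the proofs. Suppose that one vertex carries a large number $M$ of particles, while the others behave in an average way and leave a spare capacity $\epsilon=p-\mu$ per vertex. The pile must spread over about $M/\epsilon$ vertices. On any graph, $X$ achieves this in a time of order at most $(M/\epsilon)^2$, so the particles of the pile travel for a total time of order at most $M^3/\epsilon^2$. By symmetry of the walk, we expect the same bound for the time spent at a fixed vertex, summed over all positions of the pile. Large piles should therefore contribute at most about $E\sigma^3/\epsilon^2$ to $EJ(x)/\deg x$.

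Computing the response to one large variable and summing over its position is the single large jump method for processes with negative drift; see Veraverbeke (1977) and, for weighted sums, Barbe and McCormick (2008). The rigorous upper bound is in section 4.2, and section 5.2 gives a graph on which it is attained.

**3.2. Least action.** Attach to each vertex an independent sequence of *arrows*, each pointing to an independent uniform neighbor. Let $N_{x,y}(k)$ be the number of the first $k$ arrows at $x$ which point to $y$. Consider a configuration $\xi:\Lambda\to\mathbb Z$ and *capacities* $s_x(k)\in\{0,1\}$, for $x\in\Lambda$ and $k\ge0$. For a nonnegative integer valued function $j$ vanishing outside $\Lambda$, set
$$n_j(x)=\xi(x)+\sum_{y\sim x}N_{y,x}\bigl(j(y)\bigr)-j(x).$$
A *move* at $x\in\Lambda$ increases $j(x)$ by $1$. It is *legal* if $n_j(x)>s_x(j(x))$. We call $j$ *stabilizing* if no move is legal.

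**Lemma 3.2.1.** *Almost surely there is a least stabilizing function $J_\Lambda$, and every maximal sequence of legal moves started from $0$ ends at $J_\Lambda$. This function is nondecreasing in $\xi$ and $\Lambda$, and nonincreasing in the capacities.*

**Proof.** Driving $\xi(x)^+$ particles from each $x$ along the arrows until they leave $\Lambda$ gives a stabilizing function. Let $j^*$ be any stabilizing function. If $j\le j^*$ and $j(x)=j^*(x)$, then $n_j(x)\le n_{j^*}(x)\le s_x(j(x))$, so the move at $x$ is not legal. Hence legal sequences stay below $j^*$, which proves the first assertion. A stabilizing function remains so when $\xi$ decreases, when the capacities increase, or when it is restricted to a smaller set. This proves the second. ∎

Activated random walk is the case where $\xi=\eta$ and the $s_x(k)$ are independent Bernoulli variables of mean $p$. To see this, recall the representation of Rolla and Sidoravicius (2012), in which each vertex has a stack of instructions, each being "sleep" with probability $p$ and an arrow otherwise. Set $s_x(k)=1$ if a sleep instruction lies between the $k$th and $(k+1)$st arrows at $x$. If $\lambda=\infty$, set all capacities to $1$. A lone particle can use the $(k+1)$st arrow only if $s_x(k)=0$, so every jump is a legal move. A particle can end asleep at $x$ after $k$ jumps from $x$ only if $s_x(k)=1$, so the final jump counts are stabilizing. They are therefore equal to $J_\Lambda$.

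**3.3. Freezing the capacities.** We call *parking* the case where all capacities vanish. For this process we write
$$u_\xi(x)=EJ_\Lambda(x)/\deg x,$$
the expectation being over the arrows. Note that the configuration $\eta$ with constant capacities $s_x(k)=c(x)$ has the same odometer as parking with $\xi=\eta-c$.

The next lemma applies the weak stabilization of Stauffer and Taggi (2018) at each vertex in turn.

**Lemma 3.3.1.** *Let the $c(x)$ be independent Bernoulli variables of mean $p$. For activated random walk started from a deterministic $\eta$,*
$$EJ_\Lambda(x)/\deg x\le Eu_{\eta-c}(x).$$

**Proof.** Fix $y\in\Lambda$, and condition on the arrows and on the capacities at all other vertices. Let $J^0$ and $J^1$ be the odometers obtained by taking $s_y\equiv0$ and $s_y\equiv1$. For the true sequence $s_y$, the function $J^0$ is always stabilizing, and $J^1$ is stabilizing if $s_y(J^1(y))=1$. This event has conditional probability $p$. Hence the conditional mean of $J_\Lambda$ is at most $pJ^1+(1-p)J^0$. In other words, replacing $s_y$ by the constant sequence $c(y)$ can only increase the mean odometer. We make this replacement successively at every $y$. ∎

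**3.4. Spreading the particles.** Write $\xi=\eta-c$ with $\eta$ and $c$ nonnegative and integer valued, and think of $\eta(x)$ cars and $c(x)$ spots at $x$. Run the cars one after another, in any order. Each follows the arrows until it is at a vertex with a free spot, which it takes, or until it leaves $\Lambda$. This is a maximal legal sequence. Since unused arrows are independent of the past, the cars may equivalently be given independent paths distributed as $X$.

Let $h=-n_{J_\Lambda}$ count the spots left free, and let $A=\{x\in\Lambda:h(x)=0\}$. The mean number of jumps from $x$ to a given neighbor is $u_\xi(x)$, and therefore
$$\Delta u_\xi=-\xi-Eh\qquad\text{on }\Lambda. \tag{3.4.1}$$
An additional car may be run last, and then it moves until it leaves $A$. Thus
$$u_{\xi+\delta_y}(x)-u_\xi(x)=Eg_A(y,x). \tag{3.4.2}$$
For the same reason, $A$ increases with $\xi$ when the arrows are fixed. So *the increments (3.4.2) are nondecreasing in $\xi$*. See Bahl, Barnet, Johnson and Junge (2022) for related convexity results. Telescoping gives, for any $\xi$ and any nonnegative $\eta$,
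$$u_{\xi+\eta}-u_\xi\ \ge\ \sum_y\bigl(u_{\xi+\eta(y)\delta_y}-u_\xi\bigr)\ \ge\ \sum_y\eta(y)\bigl(u_{\xi+\delta_y}-u_\xi\bigr). \tag{3.4.3}$$

For $a>0$, let $w_{a,\Lambda}$ be the least nonnegative function $w$ which vanishes outside $\Lambda$ and satisfies $\eta+\Delta w\le a$ on $\Lambda$. It exists because $\sum_yg_\Lambda(\cdot,y)\eta(y)$ is such a function, and so is any infimum of such functions. By minimality,
$$\eta+\Delta w_{a,\Lambda}=a\qquad\text{on }\{w_{a,\Lambda}>0\}. \tag{3.4.4}$$

Let $\Pi_a$ and $\Pi'_b$ denote independent fields on $\Lambda$ of independent Poisson variables, with means $a$ and $b$ respectively.

**Lemma 3.4.1.** *For deterministic $\eta$ and $c$, we have $u_{\eta-c}\le w_{a,\Lambda}+Eu_{\Pi_a-c}$.*

**Proof.** Write $w=w_{a,\Lambda}$ and $\nu=\eta+\Delta w$. Then $0\le\nu\le a$ on $\Lambda$, by (3.4.4) and because $\Delta w\ge0$ where $w$ vanishes.

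Ignore the spots and move the cars along the arrows by the following rule. At each visit to $x$, a car jumps with probability
$$\gamma(x)=\frac{w(x)\deg x}{\nu(x)+w(x)\deg x},$$
taken to be $0$ if $w(x)=0$, and otherwise stops. The mean numbers of visits $v(x)$, starting positions included, solve
$$v(x)=\eta(x)+\sum_{y\sim x,\ y\in\Lambda}v(y)\gamma(y)/\deg y,\qquad x\in\Lambda.$$
This system has a unique solution, since the walk leaves $\Lambda$ almost surely, and $v=\nu+w\deg$ solves it. Thus the mean number of jumps from $x$ is $w(x)\deg x$, and the mean number of cars which stop at $x$ is $\nu(x)$.

The final positions $Y_i$ of the cars are independent. Let $\eta'$ be the restriction of $\sum_i\delta_{Y_i}$ to $\Lambda$, and park $\eta'-c$ with the unused arrows. The jumps of the two stages add up to a stabilizing function for $\eta-c$. By Lemma 3.2.1,
$$u_{\eta-c}\le w+Eu_{\eta'-c}.$$

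Let $\Pi^i$ be a Poisson field on $\Lambda$ with means $P\{Y_i=y\}$. For any $\xi$, (3.4.3) gives
$$Eu_{\xi+\delta_{Y_i}}=u_\xi+\sum_{y\in\Lambda}P\{Y_i=y\}(u_{\xi+\delta_y}-u_\xi)\le Eu_{\xi+\Pi^i}.$$
So we may replace the cars, one at a time, by independent fields $\Pi^i$. Their sum is a Poisson field with means $\nu\le a$, and monotonicity concludes the proof. ∎

## 4. A local time inequality and a maximal inequality

This section bounds $Ew_{a,\Lambda}$. Its first lemma contains all that we need to know about the graph.

**4.1. A local time inequality.**

**Lemma 4.1.1.** *For all $x,y\in\Lambda$, $t>0$, $k\ge1$ and $A\subset\Lambda$,*

*(i) $E_xL_t(y)\le e\sqrt t$;*

*(ii) $E_x\sum_yL_t(y)^k\le k!\,e^{k-1}t^{(k+1)/2}$;*

*(iii) $E_xL_{\tau_A}(y)\le10\,E_x\bigl(\sqrt{\tau_A}\,;\ X\text{ visits }y\text{ before }\tau_A\bigr)$.*

**Proof.** (i) By the strong Markov property we may take $x=y$. The function $r(z)=E_z\int_0^\zeta e^{-s/t}\mathbf 1\{X_s=y\}\,ds$ vanishes outside $\Lambda$ and solves $r/t-\Delta r=\delta_y$ on $\Lambda$. Multiplying by $r$ and summing,
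$$r(y)=\|r\|_2^2/t+\mathcal E,$$
where $\mathcal E$ is the sum over the edges of the squared increments of $r$. Take a self-avoiding path $(y_i)$ from $y$ to a vertex outside $\Lambda$. By the Cauchy–Schwarz inequality,
$$r(y)^2=\sum_i\bigl(r(y_i)^2-r(y_{i+1})^2\bigr)\le2\|r\|_2\sqrt{\mathcal E}\le\sqrt t\,\bigl(\|r\|_2^2/t+\mathcal E\bigr)=\sqrt t\,r(y).$$
Hence $E_yL_t(y)\le e\,r(y)\le e\sqrt t$.

(ii) Write $L_t(y)^k$ as $k!$ times an integral over ordered times. The Markov property and (i) give $E_xL_t(y)^k\le k!(e\sqrt t)^{k-1}E_xL_t(y)$. Now sum over $y$.

(iii) Cutting time into dyadic intervals and using (i),
$$E_yL_{\tau_A}(y)\le\sum_{j\in\mathbb Z}P_y\{\tau_A>2^j\}\,e\,2^{j/2}\le\frac e{1-2^{-1/2}}E_y\sqrt{\tau_A}\le10E_y\sqrt{\tau_A}.$$
Apply the strong Markov property at the first visit to $y$. ∎

**4.2. A maximal inequality.** Like Bou-Rabee, Peres and Sava-Huss (2026), we bound the divisible sandpile by the maximum of a random walk in random scenery. To reach the third moment itself, we truncate at the level where a single variable can offset the drift.

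**Proposition 4.2.1.** *Let the $\eta(x)$ be independent copies of $\sigma$, with $E\sigma^3<\infty$, and let $a=\mu+\epsilon$ with $\epsilon>0$. Then*
$$Ew_{a,\Lambda}(x)\le C\Bigl(\frac{(E\sigma^2)^2}{\epsilon^3}+\frac{E\sigma^3}{\epsilon^2}\Bigr).$$

**Proof.** We may assume that $m_2=E\sigma^2$ is positive. By (3.4.4) and Dynkin's formula at the exit time from $\{w_{a,\Lambda}>0\}$, we have $w_{a,\Lambda}(x)\le E_xR$, where
$$R=\sup_{t\le\zeta}\int_0^t\bigl(\eta(X_s)-\mu-\epsilon\bigr)\,ds.$$
In the rest of this proof, $E$ averages over both $\eta$ and $X$.

Fix $T>0$. Let $Z(y)$ be $\eta(y)\mathbf 1\{\eta(y)\le\epsilon\sqrt T\}$ minus its mean, and set
$$S_t=\int_0^{t\wedge\zeta}Z(X_s)\,ds,\qquad S_T^*=\sup_{t\le T}|S_t|,\qquad U_T=\sum_yL_T(y)\,\eta(y)\mathbf 1\{\eta(y)>\epsilon\sqrt T\}.$$

We first bound $S_T^*$. Let $l(y)=L_{t+r}(y)-L_t(y)$, with $r\le T$. Rosenthal's inequality, applied conditionally on $X$, gives
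$$E(S_{t+r}-S_t)^6\le Cm_2^3\,E\Bigl(\sum_yl(y)^2\Bigr)^3+CE(\sigma^6;\sigma\le\epsilon\sqrt T)\,E\sum_yl(y)^6.$$
By Hölder's inequality, $(\sum l^2)^3\le r^2\sum l^4$. The Markov property and Lemma 4.1.1.ii then yield
$$E(S_{t+r}-S_t)^6\le C\,\Gamma_T\,(r/T)^{7/2},\qquad \Gamma_T=m_2^3T^{9/2}+E(\sigma^6;\sigma\le\epsilon\sqrt T)\,T^{7/2}.$$
Since $S$ is continuous, $S_T^*$ is at most the sum over $n\ge0$ of the largest absolute increment of $S$ over the $2^n$ dyadic subintervals of $[0,T]$. Therefore
$$\|S_T^*\|_6\le\sum_{n\ge0}\bigl(C\,\Gamma_T\,2^{-5n/2}\bigr)^{1/6}\le C\,\Gamma_T^{1/6}.$$

Now set $T_0=m_2^2/\epsilon^4$, and let $T$ range over $T_0,2T_0,4T_0,\dots$, each value with its own truncation. Considering separately $t\le T_0$ and $T/2<t\le T$,
$$R\le\frac{\epsilon T_0}2+\sum_T\Bigl(U_T+\bigl(S_T^*-\epsilon T/2\bigr)^+\Bigr).$$
Since $(s-b)^+\le s^6/b^5$ for positive $s$ and $b$,
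$$ER\le\frac{m_2^2}{2\epsilon^3}+\sum_T\Bigl(T\,E(\sigma;T<\sigma^2/\epsilon^2)+\frac{Cm_2^3}{\epsilon^5T^{1/2}}+\frac{C\,E(\sigma^6;T\ge\sigma^2/\epsilon^2)}{\epsilon^5T^{3/2}}\Bigr).$$
After exchanging sums and expectations, the three series are geometric. The first and third are at most $CE\sigma^3/\epsilon^2$, and the second is at most $Cm_2^2/\epsilon^3$. ∎

## 5. Some analysis of the parking process

We prove an upper bound for Poisson data on any graph, and then a lower bound for a single pile on a particular tree.

**5.1. Poisson cars and Poisson spots.** Fix $\beta>0$. For $0\le\epsilon\le\beta$, let $P^\epsilon$ and $E^\epsilon$ refer to parking with $\xi=\Pi_a-\Pi'_b$, where
$$a=(\beta-\epsilon)/2,\qquad b=(\beta+\epsilon)/2.$$

Our first lemma shows that a set with many free spots on average is unlikely to be full after a small increase of $\epsilon$. The covariance argument is that of Bou-Rabee and Panagiotis (2026), who use it on $\mathbb Z^d$.

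**Lemma 5.1.1.** *For $0\le\epsilon'<\epsilon\le\beta$ and $D\subset\Lambda$,*
$$P^\epsilon\{D\subset A\}\le\exp\Bigl(-\frac{\epsilon-\epsilon'}{2\beta}\sum_{y\in D}E^{\epsilon'}h(y)\Bigr).$$

**Proof.** Give each car its own path and a uniform label in $[0,1]$, and run the cars in the order of their labels. Cars and spots then form a Poisson process $\omega$ with finite intensity $\nu=a\nu_1+b\nu_2$. Here $\nu_1$ is carried by the marked cars, $\nu_2$ by the spots, and neither depends on $\epsilon$. Write $\nabla_zF(\omega)=F(\omega+\delta_z)-F(\omega)$.

Consider two arrangements of free spots, the first having one more spot than the second, and run the same car in both. Either it does the same thing in both, or it takes the extra spot in the first and travels further in the second. In each case the first arrangement afterwards equals the second or has exactly one more spot. By induction, adding a car to $\omega$ leaves $h$ unchanged or lowers it by $1$ at a single vertex. Adding a spot leaves $h$ unchanged or raises it by $1$ at a single vertex.

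Let $H=\sum_{y\in D}h(y)$ and $F=\mathbf 1\{H=0\}$. We have shown that $|\nabla_zH|\le1$, that $E^\epsilon H$ is nondecreasing in $\epsilon$, and that $\nabla_zF$ is nonnegative for cars and nonpositive for spots. Differentiating the Poisson weights,
$$-\frac d{d\epsilon}E^\epsilon F=\frac12\int E^\epsilon|\nabla_zF|\,(\nu_1+\nu_2)(dz). \tag{5.1.1}$$

Next we use a standard interpolation (see Last and Penrose, 2017, chapter 20). Let $\omega_0,\omega_1,\omega_2$ be independent Poisson processes with intensities $t\nu$, $(1-t)\nu$ and $(1-t)\nu$. The same differentiation gives
$$\frac d{dt}E\bigl(F(\omega_0+\omega_1)H(\omega_0+\omega_2)\bigr)=\int E\bigl(\nabla_zF(\omega_0+\omega_1)\,\nabla_zH(\omega_0+\omega_2)\bigr)\,\nu(dz).$$
Integrating over $t\in[0,1]$, we obtain $|\mathrm{Cov}(F,H)|\le\int E^\epsilon|\nabla_zF|\,\nu(dz)$. Since $FH=0$ and $a,b\le\beta$, this and (5.1.1) imply
$$E^\epsilon F\;E^\epsilon H\le-2\beta\frac d{d\epsilon}E^\epsilon F.$$
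Integrate this differential inequality from $\epsilon'$ to $\epsilon$, using the monotonicity of $E^\epsilon H$. ∎

On a general graph we have no pointwise lower bound on $E^{\epsilon'}h$. In its place we use (3.4.1), which expresses this function through the Laplacian of the mean odometer. This leads to an inequality bounding the largest mean odometer in terms of itself.

**Proposition 5.1.2.** *For $0\le a<b$ and every $x$,*
$$Eu_{\Pi_a-\Pi'_b}(x)\le C\frac{(a+b)^2}{(b-a)^3}.$$

**Proof.** Take $\beta=a+b$, and set
$$m_\epsilon(x)=E^\epsilon u_\xi(x),\qquad M(\epsilon)=\max_xm_\epsilon(x),\qquad Q=\sup_{0<\epsilon\le\beta}\epsilon^3M(\epsilon).$$
Since $\Lambda$ is finite, $u_\xi$ grows at most linearly in $\xi$. Hence $m_\epsilon(x)$ is smooth in $\epsilon$, and $Q$ is finite. We must show that $Q\le C\beta^2$.

*Step 1.* Sample $A$ under $P^\epsilon$, run an independent walk $X$ from $x$, and set $\tau=\tau_A$ and $T_\epsilon(x)=E\tau$. The monotonicity of the increments, (3.4.2) and the symmetry of $g_A$ give
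$$-\frac d{d\epsilon}m_\epsilon(x)=\frac12\sum_yE^\epsilon\bigl(u_{\xi+\delta_y}(x)-u_{\xi-\delta_y}(x)\bigr)\le\sum_yE^\epsilon g_A(y,x)=T_\epsilon(x).$$
As $m_\beta=0$, it follows that
$$m_\epsilon(x)\le\int_\epsilon^\beta T_s(x)\,ds. \tag{5.1.2}$$

*Step 2.* Let $\epsilon'=0.95\,\epsilon$ and $\bar h=E^{\epsilon'}h$. By (3.4.1), $\Delta m_{\epsilon'}=\epsilon'-\bar h$ on $\Lambda$. Dynkin's formula, applied conditionally on $A$, yields
$$\epsilon'T_\epsilon(x)\le M(\epsilon')+E\int_0^\tau\bar h(X_s)\,ds. \tag{5.1.3}$$

*Step 3.* Let $W$ be the sum of $\bar h$ over the distinct vertices visited before $\tau$, and let $\theta=\epsilon/(40\beta)$. Condition on $X$, and list the vertices of $\Lambda$ which it visits in order of first visit. For $W$ to exceed $t$, this list must have an initial segment on which the sum of $\bar h$ exceeds $t$, and the shortest such segment must lie in $A$. Lemma 5.1.1 therefore gives $P\{W>t\}\le e^{-\theta t}$, and so $EW^2\le2/\theta^2$. By Lemma 4.1.1.iii and the Cauchy–Schwarz inequality,
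$$E\int_0^\tau\bar h(X_s)\,ds\le10\,E(W\sqrt\tau)\le\frac{15}\theta\sqrt{T_\epsilon(x)}\le\frac{\epsilon'}2T_\epsilon(x)+\frac{225}{2\epsilon'\theta^2}.$$

*Step 4.* Substitute this bound in (5.1.3). Since $2/0.95^4<5/2$,
$$T_\epsilon(x)\le\frac{2M(\epsilon')}{\epsilon'}+\frac{225}{(\epsilon'\theta)^2}\le\Bigl(\frac52Q+C\beta^2\Bigr)\epsilon^{-4}.$$
Now (5.1.2) gives $Q\le\frac56Q+C\beta^2$. As $Q$ is finite, $Q\le C\beta^2$. ∎

**5.2. A single pile in a tree of pipes.** Trees of the following kind were used for the divisible sandpile by Bou-Rabee, Peres and Sava-Huss (2026). We need an estimate which loses only a constant factor over all levels together.

Let $\ell=2^r$ with $r\ge2$ an integer, and set $B=\ell^2/2$ and $\rho=2/\ell$. A *pipe of level $k$* is a path with $\ell^k$ edges. We do not count its initial vertex as belonging to it. Start from a vertex $z$ with one pipe of level $0$, that is, with an edge from $z$ to a vertex $o$. Attach $B$ pipes of level $k+1$ to the end of each pipe of level $k$. Level $k$ then has $(B\ell)^k$ vertices.

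Let $\Lambda_n$ be the union of the levels $0,\dots,n$. It does not contain $z$. The next lemma holds whether or not the levels beyond $n$ are present, and whatever else is attached to $z$.

**Lemma 5.2.1.** *There is an integer $K_\ell$, depending only on $\ell$, with the following property. For $m\le n-5$ and any vertex $v$ of level $m$, parking in $\Lambda_n$ with $\xi=K_\ell\ell^m\delta_v-1$ satisfies $u_\xi(o)\ge2^m$.*

**Proof.** We construct a test function on the infinite tree. Let $f$ be linear along each pipe of level $k$, decreasing from $\rho^k$ at its initial vertex to $\rho^{k+1}$ at its end. It decreases by $(1-\rho)B^{-k}$ per edge on level $k$, so it is harmonic except at $z$.

For $0\le k\le m$, let $D_k$ consist of the pipe of level $k$ leading to, or containing, $v$, together with all its descendants. Let $D_{m+1}$ be empty. For $1\le k\le m+1$, let $f_k$ equal $\rho^{-k}f$ on $D_k$ and $1$ elsewhere. This function is harmonic on $D_k$ and takes its maximal value outside $D_k$, so it is superharmonic. Set
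$$\alpha_k=2^{-5-(m+1-k)/5},\qquad\phi=\Bigl(f-\sum_{k=1}^{m+1}\alpha_k\rho^kf_k\Bigr)^+.$$
Then $\phi(z)\le1$, and $\Delta\phi\ge0$ except at $z$.

Since $\alpha_{m+1}\rho^{m+1}\ge\rho^{m+6}$, the function $\phi$ vanishes from the ends of the pipes of level $m+5$ onward. Thus $\Delta\phi\ge0$ on $\Lambda_n$ remains true if the tree is cut after level $n$. Moreover, $\sum_k\alpha_k\le1/4$ and $\rho^kf_k(v)\le f(v)$ for every $k$, so that
$$\phi(v)\ge\tfrac34\rho^{m+1}.$$

We next bound the sum of $\phi$. On $D_{k-1}\setminus D_k$ we have $\phi\le f\,\mathbf 1\{f>\alpha_k\rho^k\}$. For $i\ge-1$, the sum of $f$ over the vertices of level $k+i$ in $D_{k-1}$ is at most
$$B^{i+1}(\ell\rho)^{k+i}=B\,2^k\ell^{2i}.$$
Only those $i$ with $\rho^i>\alpha_k$ contribute. As $\ell^2\le\rho^{-4}$, the largest of them satisfies $\ell^{2i}\le\alpha_k^{-4}$. Consequently, for a constant $c_\ell$ depending only on $\ell$,
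$$\sum_{x\in\Lambda_n}\phi(x)\le\sum_{k=1}^{m+1}2B\,2^k\alpha_k^{-4}=2^{22}B\,2^m\sum_{k=1}^{m+1}2^{-(m+1-k)/5}\le c_\ell2^m.$$

Finally, $u_\xi$ vanishes outside $\Lambda_n$, and $-\Delta u_\xi\ge\xi$ on $\Lambda_n$ by (3.4.1). Summation by parts gives
$$u_\xi(o)\ge u_\xi(o)\phi(z)=\sum_{\Lambda_n}(u_\xi\Delta\phi-\phi\Delta u_\xi)\ge\sum_{\Lambda_n}\phi\,\xi\ge\bigl(\tfrac34\rho K_\ell-c_\ell\bigr)2^m.$$
It remains to take $K_\ell$ large enough. ∎

## 6. Proof of the results of section 2

For the lower bounds we use that a vertex retains at most one particle. Thus, for $x\in\Lambda$,
$$J_\Lambda(x)\ge\sum_{y\sim x}N_{y,x}\bigl(J_\Lambda(y)\bigr)-1. \tag{6.1}$$
The same inequality holds for $J$. In particular, almost surely, if $J$ is infinite at one vertex then it is infinite everywhere.

**6.1. Proof of Theorem 2.2.1.** By Lemmas 3.3.1 and 3.4.1,
$$EJ_\Lambda(x)/\deg x\le w_{a,\Lambda}(x)+Eu_{\Pi_a-c}(x),$$
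where $c$ is a Bernoulli field of mean $p$, independent of $\Pi_a$. Since its increments are nondecreasing, $u_\xi(x)$ is convex in each coordinate of $\xi$. A convex function $\psi$ on the nonnegative integers satisfies $\psi(k)\ge\psi(0)+k(\psi(1)-\psi(0))$. Hence its mean can only increase when a Bernoulli variable is replaced by a Poisson one with the same mean. We replace $c$ by $\Pi'_p$, one coordinate at a time, and apply Proposition 5.1.2. This gives
$$\frac{EJ_\Lambda(x)}{\deg x}\le w_{a,\Lambda}(x)+\frac C{(p-a)^3}. \tag{6.1.1}$$
If $w$ is as in the theorem, then $\eta+\Delta(w\mathbf 1_\Lambda)\le a$ on $\Lambda$, so that $w_{a,\Lambda}\le w$. Let $\Lambda$ increase to $V$. ∎

**6.2. Proof of Theorem 2.1.1 – sufficiency.** Take $a=(\mu+p)/2$. Average (6.1.1) over $\eta$, and apply Proposition 4.2.1 with $\epsilon=(p-\mu)/2$. Since $(E\sigma^2)^2\le\mu E\sigma^3\le E\sigma^3$ and $\epsilon\le1$, we obtain (2.1.1) with $J_\Lambda$ in place of $J$. Monotone convergence concludes the proof. ∎

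**6.3. Proof of Theorem 2.1.1 – necessity.** A *hub* is a vertex $z$ joined to the roots of $N$ copies of a finite rooted tree, and to exactly one other vertex $z'$. Let $\Lambda$ consist of $z$ and these copies. We first show that either hypothesis of (ii) implies the following.

**Claim.** *For every positive integer $L$ there is a finite rooted tree for which $P\{J_\Lambda(z)>LN\}$ tends to $1$ as $N$ tends to infinity.*

*Case $\mu\ge p$.* We take the tree with a single vertex, so that $z$ carries $N$ leaves. Set
$$\vartheta=1-e^{-L}P\{\sigma=0\}.$$
Then $p\vartheta<\mu$. This is clear if $\mu>p$. If $\mu=p$, then $P\{\sigma=0\}$ is positive, for otherwise we would be in the excluded case.

Let $t_i(k)=\eta(i)+N_{z,i}(k)$ for each leaf $i$. If $J_\Lambda(z)=k$, this leaf can retain a particle only if $t_i(k)\ge1$ and $s_i(t_i(k)-1)=1$. Let $S_k$ be the number of leaves meeting these two conditions. Counting particles, the event $J_\Lambda(z)\le LN$ implies
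$$\sum_i\eta(i)\le\max_{k\le LN}S_k+1+N_{z,z'}(LN). \tag{6.3.1}$$

Let $I$ be the number of leaves with $t_i(LN)\ge1$. The corresponding indicators have nonpositive covariances and their common mean tends to $\vartheta$. So $I/N$ tends to $\vartheta$ in probability. Given $\eta$ and the arrows, each $S_k$ with $k\le LN$ is binomial, with at most $I$ trials and success probability $p$. Hoeffding's inequality and a union bound over $k$ show that
$$\max_{k\le LN}S_k\le pI+N^{2/3}$$
with probability tending to $1$. The last term in (6.3.1) has mean at most $L$. Since $N^{-1}\sum_i\eta(i)$ tends to $\mu>p\vartheta$, the probability of (6.3.1) tends to $0$.

*Case $E\sigma^3=\infty$.* We take the finite tree $\Lambda_n$ of section 5.2, with $\ell=4$ and root $o$. Stabilize the $i$th copy alone, with all capacities equal to $1$, and let $Y_i$ be the number of particles which it sends to $z$. The $Y_i$ are independent and identically distributed, with mean $Eu_{\eta-1}(o)$. Use the first inequality of (3.4.3) with $\xi=-1$, and then Lemma 5.2.1. This gives
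$$EY_1\ge\sum_{m\le n-5}(B\ell)^m\,2^m\,P\{\sigma\ge K_\ell\ell^m\}=\sum_{m\le n-5}\ell^{3m}P\{\sigma\ge K_\ell\ell^m\}.$$
The full series diverges because $E\sigma^3=\infty$. Choose $n$ so that $EY_1>L$. By Lemma 3.2.1 and (6.1), $J_\Lambda(z)\ge\sum_{i\le N}Y_i-1$, and the law of large numbers proves the claim.

*Construction of the tree.* Let $K\ge8$ be an integer. Apply the claim with $L=4K$, and choose $N$ so that $J_\Lambda(z)>4KN$ with probability at least $3/4$. The binomial variable $N_{z,z'}(4KN)$ has mean at least $2K$. By Chebyshev's inequality, it is at least $K$ with probability at least $3/4$. We have thus obtained a hub which, stabilized on its own, sends at least $K$ particles to $z'$ with probability at least $1/2$.

Take a half-line $x_0,x_1,\dots$ and attach one hub to each $x_i$ with $i\ge1$, with $x_i$ in the role of $z'$. The degrees of the $x_i$ do not depend on the choice of the hubs. If $x_i$ receives at least $K$ particles, iterating (6.1) along the half-line gives
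$$J(x_0)\ge\Phi_i(K),$$
where $\Phi_i(K)$ depends only on the arrows at $x_1,\dots,x_i$ and tends almost surely to infinity with $K$. Choose $k_i\ge8$ such that $P\{\Phi_i(k_i)<i\}\le2^{-i}$, and use at $x_i$ the hub constructed for $K=k_i$.

The events that the $i$th hub, stabilized on its own, sends at least $k_i$ particles are independent and have probability at least $1/2$. So infinitely many of them occur almost surely. By the Borel–Cantelli lemma, $\Phi_i(k_i)\ge i$ for all large $i$. Hence $J(x_0)=\infty$ almost surely, and $J$ is infinite everywhere. ∎

**6.4. Proof of Theorem 2.3.1.** Choose $r\ge2$ with $3-1/r\ge q$, and consider the infinite tree of section 5.2 with $\ell=2^r$. Level $m$ has $\ell^{(3-1/r)m}$ vertices, and $E\sigma^{3-1/r}=\infty$. By the second Borel–Cantelli lemma, almost surely there are arbitrarily large $m$ for which some vertex $v$ of level $m$ has $\eta(v)\ge K_\ell\ell^m$.

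Fix $\eta$ and such a vertex $v$. Park $K_\ell\ell^m\delta_v-1$ in $\Lambda_{m+5}$, and let $Y$ be the number of cars which reach $z$. Lemma 5.2.1 gives $EY\ge2^m$. The function $f$ in its proof is nonnegative, harmonic on $\Lambda_{m+5}$ and equal to $1$ at $z$. So a walk from $v$ leaves $\Lambda_{m+5}$ through $z$ with probability at most $f(v)\le\rho^m$. Therefore $Y$ is stochastically dominated by a binomial variable of mean $K_\ell2^m$, and $EY^2\le2K_\ell^24^m$. The Paley–Zygmund inequality yields
$$P\{Y\ge2^{m-1}\}\ge\frac1{8K_\ell^2}.$$

By Lemma 3.2.1, the odometer of activated random walk satisfies $J_{\Lambda_{m+5}}(o)\ge Y$. Since $m$ can be taken arbitrarily large, $\sup_nJ_{\Lambda_n}(o)$ is infinite with probability at least $1/(8K_\ell^2)$.

Attach a copy of this tree to every vertex of a half-line, that vertex playing the role of $z$. The resulting tree has bounded degree and depends only on $q$. The events just considered are independent for distinct copies, so one of them occurs almost surely. By (6.1), $J$ is then infinite everywhere. ∎

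## References

R. Bahl, P. Barnet, T. Johnson, M. Junge (2022). Diffusion-limited annihilating systems and the increasing convex order, *Electron. J. Probab.*, 27.

Ph. Barbe, W.P. McCormick (2008). Veraverbeke's theorem at large: on the maximum of some processes with negative drift and heavy tail innovations, arXiv:0802.3638.

A. Bou-Rabee, C. Panagiotis (2026). Sharpness and critical scaling of parking, arXiv:2609.02820.

A. Bou-Rabee, Y. Peres, E. Sava-Huss (2026). Divisible sandpiles via random walks in random scenery, arXiv:2604.13968.

M. Junge, H. Kaufman, J. Meisel (2025). Mean-field limit for activated random walk on the integer lattice, arXiv:2509.10616.

G. Last, M. Penrose (2017). *Lectures on the Poisson Process*, Cambridge University Press.

L. Levine, Y. Peres (2009). Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile, *Potential Anal.*, 30, 1–27.

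L.T. Rolla (2020). Activated random walks on $\mathbb Z^d$, *Probab. Surveys*, 17, 478–544.

L.T. Rolla, V. Sidoravicius (2012). Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\mathbb Z$, *Invent. Math.*, 188, 127–150.

L.T. Rolla, V. Sidoravicius, O. Zindy (2019). Universality and sharpness in activated random walks, *Ann. Henri Poincaré*, 20, 1823–1835.

E. Shellef (2010). Nonfixation for activated random walks, *ALEA*, 7, 137–149.

V. Sidoravicius, A. Teixeira (2017). Absorbing-state transition for stochastic sandpiles and activated random walks, *Electron. J. Probab.*, 22.

A. Stauffer, L. Taggi (2018). Critical density of activated random walks on transitive graphs, *Ann. Probab.*, 46, 2190–2220.

L. Taggi (2019). Active phase for activated random walks on $\mathbb Z^d$, $d\ge3$, with density less than one and arbitrary sleeping rate, *Ann. Inst. H. Poincaré Probab. Statist.*, 55, 1751–1764.

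N. Veraverbeke (1977). Asymptotic behavior of Wiener–Hopf factors of a random walk, *Stoch. Proc. Appl.*, 5, 27–37.
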